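# A short proof of energy quantization for the planar Lane–Emden equation with vanishing potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Chen and H. Li proved that positive solutions of $-\Delta u=|x|^{2\alpha}Vu^p$ which concentrate at the origin as $p\to\infty$ satisfy $p|x|^{2\alpha}Vu^{p-1+t}\rightharpoonup 8\pi(1+\alpha)e^{t/2}c^t\delta_0$ for some $c\ge1$, with $c=1$ when $\alpha$ is not an integer. We give a short, self-contained proof of this theorem and of its version for the Dirichlet problem. The proof combines a Pohozaev identity averaged over all radii with Gronwall's inequality. It uses no limit equation, classification theorem, bubble decomposition or neck analysis. It also shows that $c=1$ for every $\alpha\ge0$.

## 1. Results

Let $p_n\to\infty$. We consider classical solutions of

$$
-\Delta u_n=W_nu_n^{p_n},\qquad u_n>0,\qquad \int p_nW_nu_n^{p_n}\,dx\le\Lambda \tag{1}
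$$

in a planar domain. Throughout, $V_n$ denotes a function with

$$
\Lambda^{-1}\le V_n\le\Lambda,\qquad|\nabla V_n|\le\Lambda .
$$

We write $B(x,r)$ for an open disc, $B_r=B(0,r)$, and $\rightharpoonup$ for weak convergence of measures.

**Theorem 1 (local quantization).** *Let $\alpha\ge0$ and $W_n=|x|^{2\alpha}V_n$. Suppose that $u_n$ satisfies (1) in $B_{r_0}$ and that*

$$
\sup_{B_{r_0}}p_nu_n\to\infty,\qquad \sup_{B_{r_0}\setminus B_\delta}p_nu_n\le C_\delta\quad(0<\delta<r_0). \tag{2}
$$

*Then $\sup u_n=\sqrt e+O(\log p_n/p_n)$, and for every fixed real $t$,*

$$
p_nW_nu_n^{p_n-1+t}\rightharpoonup 8\pi(1+\alpha)e^{t/2}\delta_0 .
$$

**Theorem 2 (Dirichlet problem).** *Let $\Omega$ be a smooth bounded domain. Let $W_n=V_n\prod_{i=1}^{\ell}|x-q_i|^{2\alpha_i}$, with distinct $q_i\in\Omega$ and $\alpha_i>0$. Put $\alpha(q_i)=\alpha_i$, and $\alpha(a)=0$ at all other points. Suppose that $u_n$ satisfies (1) in $\Omega$ and vanishes on $\partial\Omega$. Along a subsequence, there is a nonempty finite set $S\subset\Omega$ such that:*

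1. *$p_nu_n$ is uniformly bounded on compact subsets of $\overline\Omega\setminus S$;*
2. *$\sup_{B(a,r)}u_n\to\sqrt e$ for each $a\in S$ and each small $r>0$;*
3. *$p_nW_nu_n^{p_n-1+t}\rightharpoonup8\pi e^{t/2}\sum_{a\in S}(1+\alpha(a))\delta_a$ for every fixed real $t$.*

*In particular, $S$ is the blow-up set of $p_nu_n$ in $\overline\Omega$.*

### Previous results

For $W_n\equiv1$, least energy solutions were analysed by Ren and Wei [10] and by Adimurthi and Grossi [1]. General positive solutions were treated by De Marchis, Ianni and Pacella [6]. The value $\sqrt e$ for all peaks was then obtained by De Marchis, Grossi, Ianni and Pacella [5] and by Thizy [12]. Recent work on unweighted problems covers systems [8] and bubble trees for sign-changing solutions [13].

For vanishing potentials, the best result and the only proof known to me are those of Z. Chen and H. Li [4, Theorems 1.2, 1.3 and 1.5]. Their statements are Theorems 1 and 2 for $t=0,1,2$, along subsequences and without a rate. At a zero with integer $\alpha$ their conclusion is weaker: the maximum tends to some $\gamma\ge\sqrt e$, and the mass has an undetermined factor $c^t$ with $1\le c\le\gamma$.

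Their proof uses the classifications of entire solutions of the regular and singular Liouville equations [3, 9], followed by pointwise decay estimates in each case. It then makes an iterated decomposition into bubble regions and necks. A further selection of bubbles handles the boundary.

### What is new

The main contribution is a proof that needs none of those steps. One argument treats $\alpha=0$, integer $\alpha$ and noninteger $\alpha$, and it does not distinguish simple from non-simple blow-up. The only PDE facts used without proof are standard properties of the linear Poisson equation.

The conclusion is also stronger: **$c=1$ and $\gamma=\sqrt e$ for integer $\alpha$ as well.** The order $\log p_n/p_n$ in Theorem 1 is optimal already for $W_n\equiv1$, by the expansions in [7].

Sections 2–4 prove Theorem 1, and Section 5 proves Theorem 2. The appendix, which neither theorem needs, recovers the pointwise form of simple blow-up for noninteger $\alpha$ that appears in the proofs of [4].

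The idea is to bound the oscillation of $u$ at a given scale, on a set carrying almost all the mass, by $C/p$ times the sum of its oscillations at smaller dyadic scales, plus a small error. Only $O(p)$ scales are relevant, so Gronwall's inequality makes $u$ almost constant on that set.

Several ingredients have precedents. Lemma 3 is the Brezis–Merle argument [2], applied to large exponents in [10]. The symmetrization in Lemma 5 is familiar from chemotaxis [11]. Thizy [12] integrates the mass over radii to bound the peak height. In [13], a Pohozaev identity is integrated over radii to obtain an $L^\infty$ bound, and Green and Pohozaev relations are combined on a bubble tree. The off-centre Pohozaev identity in Section 5 is a variant of the one in [4].

**Conventions.** We drop the index $n$ and take $n$ large. Constants $C$, including those implicit in $O(\cdot)$, are independent of $n$ and, unless stated otherwise, of the points and radii considered. We put

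$$
v=pu,\qquad f=pWu^p,\qquad g=\frac p{p+1}\,uf,\qquad d\mu=f\,dx .
$$

Then

$$
-\Delta v=f,\qquad \nabla g=f\nabla v+g\nabla\log W. \tag{3}
$$

## 2. The radius of unit mass

**Lemma 3.** *Let $f\ge0$ be any bounded measurable function with $\int_{B(x,\rho)}f\le1$. For $y\in B(x,\rho)$ put*

$$
w(y)=\frac1{2\pi}\int_{B(x,\rho)}\log\frac{2\rho}{|y-z|}\,f(z)\,dz\ \ge0 .
$$

*If $\rho^2f\le Ke^{2w}$ in $B(x,\rho/2)$, then $w\le C(K)$ in $B(x,\rho/4)$.*

*Proof.* By scaling, take $B(x,\rho)=B_1$. We may assume $\theta=\int_{B_1}f>0$. Since $\theta\le1$, Jensen's inequality gives

$$
e^{4w(y)}\le\int_{B_1}\Big(\frac2{|y-z|}\Big)^{2/\pi}\frac{f(z)}\theta\,dz .
$$

Integrating in $y$ yields $\int_{B_{1/2}}f^2\le CK^2$. For $y\in B_{1/4}$, the contribution of $B_{1/2}$ to $w(y)$ is therefore bounded, by Cauchy–Schwarz. On $B_1\setminus B_{1/2}$ the kernel is bounded. ∎

### Notation for the local problem

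Until the end of Section 4, assume the hypotheses of Theorem 1. By (2), $pWu^{p-1+t}\to0$ uniformly outside each $B_\delta$. So it suffices to work on the closed disc $D$ with centre $0$ and radius $\min(r_0/2,1/4)$. We set $f=0$ outside $D$. Then

$$
v(x)=\frac1{2\pi}\int\log\frac1{|x-z|}\,d\mu(z)+h(x),\qquad |h|+|\nabla h|\le C\quad\text{on }D. \tag{4}
$$

Indeed, $v$ and $\Delta v$ are bounded near $\partial D$, and $\mu(D)\le\Lambda$. Hence $v$, the integral in (4), and their gradients are bounded on $\partial D$. The maximum principle applies to the harmonic function $h$ and its derivatives.

For $x\in D$ and $0<r\le1$, define the mass and the truncated potential

$$
m(x,r)=\mu(B(x,r)),
$$

$$
b(x,r)=\frac1{2\pi p}\int\log\frac1{\max(|x-z|,r)}\,d\mu(z)=\frac1{2\pi p}\int_r^1m(x,s)\,\frac{ds}s .
$$

The weight enters through

$$
A(x,r)=r^2\max(|x|,r)^{2\alpha},\qquad \tau(x,r)=-\frac1p\log A(x,r),\qquad
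N(x,r)=\begin{cases}1,&r\le|x|,\\1+\alpha,&r>|x|.\end{cases}
$$

Thus $r\,\partial_r\tau=-2N/p$ for $r\ne|x|$, and $b(x,1)=\tau(x,1)=0$. The quantity $A$ is comparable to the weighted area of a disc:

$$
r^2W\le CA(x,r)\ \text{ on }B(x,r)\cap D,\qquad \int_{B(x,r/2)\cap D}W\ge \frac{A(x,r)}C. \tag{5}
$$

For the second inequality, note that $B(x,r/2)\cap D$ contains a disc of radius $r/C$, on at least half of which $|y|\ge\max(|x|,r)/C$.

If $|x-y|\le r$, then $\max(|x-z|,r)$ and $\max(|y-z|,r)$ differ by a factor of at most $2$, for every $z$. Hence

$$
|b(x,r)-b(y,r)|+|\tau(x,r)-\tau(y,r)|\le \frac Cp\qquad\text{if }|x-y|\le r. \tag{6}
$$

Finally, let

$$
\rho(x)=\max\{r\in(0,1]:m(x,r)\le1\}.
$$

By inclusion of discs, $\rho$ is $1$-Lipschitz.

**Lemma 4.** *The following hold for all $x\in D$.*

*(a) $u(x)=b(x,\rho(x))+O(1/p)$ and $p\,u(x)^pA(x,\rho(x))\le C$.*

*(b) $m(x,\rho(x))=1$, $u(x)\le C$, and $\rho(x)\ge\rho_0:=e^{-C_0p}$ for a constant $C_0$.*

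*(c) The set*

$$
T=\{x\in D:\ p\,u(x)^pA(x,\rho(x))\ge p^{-2}\}
$$

*contains every maximum point of $u$, and $\mu(D\setminus T)\le C/p$.*

*Proof.* (a) Write $\rho=\rho(x)$ and $Q=B(x,\rho/2)\cap D$, and let $w$ be as in Lemma 3. Splitting the integral in (4) at $\partial B(x,\rho)$ gives

$$
pu=p\,b(x,\rho)+w+O(1)\quad\text{on }Q. \tag{7}
$$

Put $L=\max(\inf_Qu,\frac12)$. Then $pL^pA(x,\rho)\le C$. This is clear if $L=\frac12$, and otherwise it follows from (5) and $\mu(Q)\le1$.

Since $w\ge0$, (7) gives $b(x,\rho)\le L+C/p$. Using (7) again, $u\le L+(w+C)/p\le Le^{2(w+C)/p}$ on $Q$. Therefore

$$
p\,u^pA(x,\rho)\le Ce^{2w}\quad\text{on }Q. \tag{8}
$$

By (5) and Lemma 3, $w(x)\le C$. Now evaluate (7) and (8) at $x$.

(b) If $\mu(D)\le1$, then $\rho\equiv1$, and (a) gives $pu\le C$ on $D$. This contradicts (2). So $\mu(D)>1$ and $m(x,\rho(x))=1$. With $M=\max_Du$, (5) gives

$$
1\le CpM^pA(x,\rho(x))\le CpM^p\rho(x)^2. \tag{9}
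$$

Thus $\log(1/\rho(x))\le Cp(1+\log^+M)$ for every $x$. At a maximum point, (a) now yields $M\le C(1+\log^+M)$. Hence $M\le C$, and the lower bound for $\rho$ follows.

(c) Maximum points lie in $T$ by (9). Outside $T$ we have $f\le Cp^{-2}\rho^{-2}$ by (5). By (b) and Fubini's theorem,

$$
\int_D\frac{dx}{\rho(x)^2}
=\int_D\int_{B(x,\rho(x))}\frac{d\mu(y)}{\rho(x)^2}\,dx
\le\int\!\!\int_D\frac{dx}{\max(|x-y|,\rho_0)^2}\,d\mu(y)\le Cp .
$$

So $\mu(D\setminus T)\le C/p$. ∎

## 3. The Pohozaev identity averaged over all radii

Put

$$
E(x,r)=\int_{B(x,r)}g\,dy,\qquad P=m^2-8\pi NE .
$$

**Lemma 5.** *For every $x\in D$,*

$$
\int_0^1|P(x,r)|\,\frac{dr}r\le C .
$$

*Proof.* Fix $x$ and $r$, and let $U=B(x,r)\cap D$. Take $X(y)=y-x$ if $r\le|x|$, and $X(y)=y$ if $r>|x|$. In both cases $|X|\le2r$ on $U$ and $X(y)-X(z)=y-z$.

The function $g$ is continuous and of class $W^{1,1}$ on $D$. By (3) and the divergence theorem,

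$$
\int_U(2+X\cdot\nabla\log W)\,g\,dy+\int_UX\cdot\nabla v\,d\mu=\int_{\partial U}g\,X\cdot\nu , \tag{10}
$$

where $\nu$ is the outer normal. Since $g\le Cf$, and $f\le C$ on $\partial D$, the right side is $O(r+r\,\partial_rm)$ for almost every $r$. To estimate the left side, put

$$
J(r)=\int_{y\in U}\int_{z\notin B(x,r)}\frac{d(\mu+\delta_0)(z)\,d\mu(y)}{|y-z|}.
$$

We have $X\cdot\nabla\log W=2\alpha\,X\cdot y/|y|^2+O(r)$. If $r>|x|$, then $X\cdot y/|y|^2=1$. If $r\le|x|$, then $|X\cdot y|/|y|^2\le r/|y|$ and $0\notin B(x,r)$. In both cases the first integral in (10) equals $2NE+O(r+rJ)$.

By (4), the second integral equals

$$
-\frac1{2\pi}\iint_{U\times U}\frac{X(y)\cdot(y-z)}{|y-z|^2}\,d\mu(z)\,d\mu(y)+O(r+rJ).
$$

Exchanging $y$ and $z$ shows that this double integral is $m^2/2$. So (10) gives

$$
\frac{|P(x,r)|}r\le C\big(1+\partial_rm(x,r)+J(r)\big).
$$

Now $\int_0^1\partial_rm\,dr\le\Lambda$. A pair $(y,z)$ contributes to $J(r)$ only when $|y-x|<r\le|z-x|$, and this interval has length at most $|y-z|$. Hence $\int_0^1J\,dr\le\Lambda(\Lambda+1)$. ∎

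## 4. Proof of Theorem 1

Let $\eta=(\log p)/p$. By Lemma 4(a) and the definition of $T$,

$$
\log u(x)=\tau(x,\rho(x))+O(\eta)\qquad(x\in T). \tag{11}
$$

Consider the bounded nondecreasing function

$$
\omega(r)=\sup\{|u(x)-u(y)|:\ x,y\in T,\ |x-y|\le r\}.
$$

**Step 1: an equation for $u(x)$.** Let $x\in T$ and $\rho(x)\le s\le1$. Since $u\le C$ and $\mu(D\setminus T)\le C/p$,

$$
E(x,s)=u(x)\,m(x,s)+O(\omega(s)+1/p).
$$

As $m(x,s)\ge1$, it follows that

$$
|m(x,s)-8\pi N(x,s)u(x)|\le|P(x,s)|+C\omega(s)+C/p .
$$

Integrate against $ds/(2\pi ps)$ from $\rho(x)$ to any $R\in[\rho(x),1]$. By Lemma 5 and $\rho(x)\ge e^{-C_0p}$,

$$
b(x,\rho(x))-b(x,R)=2u(x)\big[\tau(x,\rho(x))-\tau(x,R)\big]+O\Big(\frac1p+\frac1p\int_{\rho(x)}^R\omega(s)\frac{ds}s\Big).
$$

Define $\Phi_\tau(\gamma)=\gamma(1+2\tau-2\log\gamma)$. By Lemma 4(a) and (11), the last relation becomes

$$
\Phi_{\tau(x,R)}(u(x))=b(x,R)+O\Big(\eta+\frac1p\int_{\rho(x)}^R\omega(s)\frac{ds}s\Big). \tag{12}
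$$

**Step 2: comparison of two points.** Let $\rho_0\le r\le1$, and let $x,y\in T$ with $|x-y|\le r$. Put

$$
R=\max(r,\rho(x),\rho(y)),\qquad\tau=\tau(x,R).
$$

Since $\rho$ is $1$-Lipschitz, $R\le r+\min(\rho(x),\rho(y))$. So both $[\rho(x),R]$ and $[\rho(y),R]$ lie in $[\rho_0,r]\cup[R/2,R]$. The interval $[R/2,R]$ contributes only $O(1/p)$ to the error in (12). Subtracting (12) at $y$ from (12) at $x$, and using (6), we get

$$
|\Phi_\tau(u(x))-\Phi_\tau(u(y))|\le C\eta+\frac Cp\int_{\rho_0}^r\omega(s)\frac{ds}s .
$$

The function $\tau(\cdot,\cdot)$ decreases with the radius. So (11) and (6) show that $\log u(x)$ and $\log u(y)$ are both at least $\tau-\frac14$. On the half-line $\log\gamma\ge\tau-\frac14$,

$$
\Phi_\tau'(\gamma)=2\tau-2\log\gamma-1\le-\tfrac12 .
$$

Hence $|u(x)-u(y)|\le2|\Phi_\tau(u(x))-\Phi_\tau(u(y))|$. Taking the supremum over $x$ and $y$,

$$
\omega(r)\le C\eta+\frac Cp\int_{\rho_0}^r\omega(s)\frac{ds}s\qquad(\rho_0\le r\le1).
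$$

Gronwall's inequality gives

$$
\omega(1)\le C\eta\,\rho_0^{-C/p}=Ce^{CC_0}\eta .
$$

**Step 3: the height.** Take $R=1$ in (12). This gives $u(1-2\log u)=O(\eta)$ on $T$. By (11), $u\ge\frac12$ on $T$. Therefore

$$
u=\sqrt e+O(\eta)\quad\text{on }T. \tag{13}
$$

Since $T$ contains the maximum points, $\sup u=\sqrt e+O(\eta)$.

**Step 4: the mass.** By (13) and Lemma 4(c), $E=\sqrt e\,m+O(\eta)$. Thus, for all $x\in D$ and $0<r\le1$,

$$
P=m\,(m-8\pi\sqrt e\,N)+O(\eta). \tag{14}
$$

Let $\lambda\in[1,\Lambda]$ be any subsequential limit of $\mu(D)$. Along that subsequence, (2) gives $m(0,r)\to\lambda$ for each fixed $r>0$. Lemma 5 at $x=0$ and Fatou's lemma yield

$$
\int_0^1\lambda\,\big|\lambda-8\pi\sqrt e\,(1+\alpha)\big|\,\frac{dr}r<\infty .
$$

This forces $\lambda=8\pi\sqrt e\,(1+\alpha)$, so the whole sequence $\mu(D)$ tends to this value.

Finally, split the integral $\int_DpWu^{p-1+t}\,dx=\int_Du^{t-1}\,d\mu$ into three parts. The set $\{u<\frac12\}$ contributes $O(p2^{-p})$. The set $\{u\ge\frac12\}\setminus T$ contributes $O(1/p)$. By (13), the contribution of $T$ tends to $8\pi(1+\alpha)e^{t/2}$. Since the density tends to zero uniformly away from the origin, Theorem 1 follows. ∎

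## 5. Proof of Theorem 2

Now set $f=0$ outside $\Omega$. We have $v(y)=\int G(y,z)\,d\mu(z)$, where $G$ is the Dirichlet Green function. We use the standard bounds

$$
0\le G(y,z)\le\frac1{2\pi}\log\frac{\operatorname{diam}\Omega}{|y-z|},\qquad|\nabla_yG(y,z)|\le\frac C{|y-z|}.
$$

Also, off the diagonal of $\overline\Omega\times\overline\Omega$, the function $\nabla_yG$ is continuous and vanishes when $z\in\partial\Omega$.

Pass to a subsequence with $\mu\rightharpoonup\mu_*$ on $\overline\Omega$, and define the finite set

$$
S=\{a\in\overline\Omega:\mu_*(\{a\})\ge1\}.
$$

**Step 1: $S$ is the blow-up set.** Given $x\in\overline\Omega\setminus S$, fix $\rho>0$ with $\mu_*(\overline{B(x,\rho)})<1$. Then $\mu(B(x,\rho))\le1$ for large $n$. With $w$ as in Lemma 3, the bound on $G$ gives $v\le w+C_\rho$ on $B(x,\rho/2)\cap\Omega$. Since $u\le e^{u-1}$, on this set

$$
f\le Cpe^{-p}e^v\le C_\rho e^{2w}.
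$$

By Lemma 3, $v$ is uniformly bounded near $x$.

Thus on compact subsets of $\overline\Omega\setminus S$, $v$ is bounded and $f\to0$ uniformly. In particular, $\mu_*$ is supported on $S$.

If $a\in S$, the supremum of $v$ over any neighbourhood of $a$ tends to infinity. Otherwise $f\to0$ uniformly near $a$ along a subsequence, contradicting $\mu_*(\{a\})\ge1$.

Finally, the maximum principle gives $\|u\|_\infty\le C\|u\|_\infty^p$. Hence $\|v\|_\infty\to\infty$, and $S\ne\emptyset$.

**Step 2: $S$ does not meet the boundary.** By Step 1 and the properties of $G$,

$$
\nabla v\to\sum_{a'\in S\cap\Omega}\mu_*(\{a'\})\,\nabla G(\cdot,a')\quad\text{locally uniformly on }\overline\Omega\setminus S. \tag{15}
$$

Suppose $a\in S\cap\partial\Omega$. The limit in (15) is bounded near $a$. For small fixed $d>0$, put

$$
U=\Omega\cap B(a,d),\qquad X(y)=y-a-d\,\nu(a),
$$

where $\nu$ is the outer normal of $\Omega$. In $U$ we have $|X|\le2d$ and $2+X\cdot\nabla\log W\ge1$. On $\partial\Omega\cap B(a,d)$ we have $X\cdot\nu=-d+O(d^2)<0$. By (3),

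$$
\operatorname{div}\Big((X\cdot\nabla v)\nabla v-\tfrac12|\nabla v|^2X+gX\Big)=(2+X\cdot\nabla\log W)\,g\ \ge g .
$$

Integrate over $U$. On $\partial\Omega$ the flux density is $\frac12|\nabla v|^2X\cdot\nu\le0$. On $\Omega\cap\partial B(a,d)$ we use (15) and $g\to0$. The result is

$$
\limsup_{n\to\infty}\int_Ug\le Cd^2,
$$

with $C$ independent of $d$.

On the other hand, $g\ge f/3$ where $u\ge\frac12$, and $f\le Cp2^{-p}$ elsewhere. So $\liminf\int_Ug\ge\frac13\mu_*(\{a\})\ge\frac13$. For small $d$ this is a contradiction.

**Step 3: conclusion.** By Steps 1 and 2, Theorem 1 applies in a small disc about each $a\in S$, with $\alpha=\alpha(a)$. Outside these discs, $pWu^{p-1+t}\to0$ uniformly. This proves Theorem 2. ∎

## Appendix. The pointwise form of simple blow-up

In the theorems of [4], simple blow-up is expressed by $c=1$ and $\gamma=\sqrt e$, which we have proved for all $\alpha$. The following pointwise form also follows from Lemmas 4 and 5.

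**Proposition 6.** *In Theorem 1, if $\alpha$ is not an integer, then $p_n|x|^{2+2\alpha}u_n^{p_n-1}\le C$ in $B_{r_0}$.*

*Proof.* Suppose that this quantity tends to infinity along a subsequence, at points $x=x_n$. Put $d=|x|$ and $\rho=\rho(x)$. Then $u(x)\ge\frac12$, $d\to0$ and $d^2f(x)\to\infty$. Lemma 4(a) gives $\rho^2f(x)\le C$, so $\rho/d\to0$.

Along a further subsequence, $x/d$ tends to a unit vector $\xi_0$, and the measures $F\mapsto\mu(dF)$ converge vaguely to a finite measure $\sigma$ on $\mathbb R^2$. Since $m(x,\rho)=1$, the point $\xi_0$ is an atom of $\sigma$.

For any $\xi\in\mathbb R^2$, apply Lemma 5 at $d\xi$. By (14) and Fatou's lemma,

$$
\int_0^\infty\sigma(B(\xi,r))\,\big|\sigma(B(\xi,r))-8\pi\sqrt e\,N(\xi,r)\big|\,\frac{dr}r<\infty .
$$

Convergence at $r=\infty$ forces $\sigma(\mathbb R^2)=8\pi\sqrt e\,(1+\alpha)$. Convergence at $r=0$ shows that every atom away from $0$ has mass $8\pi\sqrt e$. It also shows that an atom at $0$ would carry the whole mass, which is impossible because $\xi_0$ is an atom. It remains to prove that $\sigma$ is purely atomic, for then $1+\alpha$ is an integer.

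By (14), $|P(x,r)|\ge1$ whenever $1\le m(x,r)\le7\pi\sqrt e$. Lemma 5 and the monotonicity of $m$ therefore give $m(x,r)\ge7\pi\sqrt e\ge6\pi u(x)$ for $C\rho\le r\le1$. With Lemma 4(a), this yields

$$
b(x,d)\le u(x)\Big(1-\frac3p\log\frac d\rho\Big)+\frac Cp .
$$

Let $\xi$ be a point which is not an atom, and choose $\delta\in(0,1)$ with $\sigma(\overline{B(\xi,2\delta)})<1$. For large $n$ and $y\in B(d\xi,\delta d)$, we have $\rho(y)\ge\delta d$. With constants now depending on $\xi$ and $\delta$, Lemma 4(a) and the definition of $b$ give

$$
u(y)\le b(y,\delta d)+C/p\le b(x,d)+C/p .
$$

Hence $u(y)^p\le Cu(x)^p(\rho/d)^3$. Since also $W(y)\le CW(x)$,

$$
d^2f(y)\le Cd^2f(x)(\rho/d)^3\le C\rho/d\to0 .
$$

So $\sigma$ vanishes near every point which is not an atom, and $\sigma$ is purely atomic. ∎
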